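\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ox}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Spectra of Hopf maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bialgebra has an antipode just when its Hopf map is invertible. We determine
what the eigenvalues of the Hopf map, and of its composites on tensor powers,
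remember about a finite-dimensional Hopf algebra over an algebraically closed
field of any characteristic. Two Hopf algebras have the same eigenvalues if
and only if they have isomorphic associated graded Hopf algebras for suitable
filtrations. With the integral adjoined, the eigenvalues form a complete
invariant of semisimple Hopf algebras. These results rest on a first
fundamental theorem for tensors of arbitrary type in characteristic $p$: some
$p$-power of every invariant is a polynomial in the coefficients of the
characteristic polynomials of composites of the tensors.
\end{abstract}

\maketitle

\section{Introduction}

Every bialgebra $H$ over a field $k$ comes with a {\em Hopf map}
\[
\beta\colon H\ox H\to H\ox H,\qquad x\ox y\mapsto x_{(1)}\ox x_{(2)}y ,
\]
and $H$ is a Hopf algebra precisely when $\beta$ is invertible. B\"ohm and
Lack \cite{BL} explained why this condition, the existence of an antipode, and
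the fundamental theorem of Hopf modules remain equivalent for braided Hopf
algebras, groupoids, weak Hopf algebras, and Hopf algebroids over a central
base. In finite dimensions, invertibility says that $0$ is not an eigenvalue.
The other eigenvalues matter too: they underlie the theory of the exponent and
of Frobenius--Schur indicators \cite{EG:exp,KSZ}, and the recent
classification of Hopf algebras of prime dimension in positive characteristic
\cite{GLL}. More generally, one can compose copies of $\beta$ and permutations
of the factors of $H^{\ox n}$, and take the eigenvalues of the resulting {\em
word}. The aim of this paper is to find out exactly how much of $H$ these
eigenvalues determine.

In characteristic zero there is an established method for such questions. By
classical invariant theory, the polynomial invariants of a family of tensors
are spanned by its complete contractions. This gives the theorem of Procesi on
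matrices \cite{Procesi}, and the theorem of Datt, Kodiyalam and Sunder
\cite{DKS} that the complete contractions of the structure maps determine a
complex semisimple Hopf algebra; see also Meir \cite{Meir:GIT}. Arbitrary
families of tensors, and the identities which they satisfy, were treated in
characteristic zero by Meir \cite{Meir:descent} and by Derksen and Makam
\cite{DM}.

In characteristic $p$ this method breaks down, since an invariant polynomial
need not come from an invariant multilinear form. The conclusion fails as
well: complete contractions do not even distinguish semisimple group algebras
(Example~\ref{ex:traces}). For matrices, the remedy is to replace traces by
characteristic polynomials, as in the Brauer--Nesbitt theorem and in Donkin's
description of the invariants \cite{Donkin}. We know of no earlier counterpart
for tensors of arbitrary type. For Hopf algebras there is a second difficulty.
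Invariants only separate closed orbits, and the proof in \cite{Etingof} that
the orbit of a Hopf algebra is closed requires it to be both semisimple and
cosemisimple.

We overcome both difficulties. Let $k$ be algebraically closed. For any finite
family of maps between tensor powers of a finite-dimensional vector space, we
prove in Theorems~\ref{thm:fft}, \ref{thm:BN} and~\ref{thm:identities} that
\begin{itemize}
\item the coefficients of the characteristic polynomials of their composites
  generate the ring of invariants, up to taking $p$-th roots,
\item two families have the same characteristic polynomials if and only if
  they have a common degeneration,
\item one family degenerates to another if and only if every linear relation
  among the composites of the first holds for the second.
\end{itemize}
In characteristic zero these are reformulations of the results just cited. The
passage to characteristic $p$ uses Steinberg modules, an idea which we take
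from Haboush's proof of geometric reductivity \cite{Haboush}. Here they serve
to exhibit every invariant as an {\em eigenvalue} of an operator which depends
multilinearly on the tensors.

The fundamental theorem of Hopf modules then identifies the relevant
degenerations of a Hopf map. For finite-dimensional Hopf algebras over $k$, we
prove in Theorems~\ref{thm:Hopf} and~\ref{thm:semisimple} that
\begin{itemize}
\item the eigenvalues of the words determine a Hopf algebra exactly up to
  passage to associated graded Hopf algebras,
\item the linear relations among the words determine it up to isomorphism,
\item a semisimple Hopf algebra is determined by these eigenvalues, among all
  Hopf algebras, if and only if it is generated by its coradical,
\item if the words may also involve the integral, then their eigenvalues
  distinguish all semisimple Hopf algebras.
\end{itemize}
Cosemisimplicity is nowhere assumed. The last result turns the question of
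whether \c{S}tefan's finiteness theorem \cite{Stefan} holds without
cosemisimplicity into a question about roots of unity
(Corollary~\ref{cor:finite}). We do not settle that question.

\section{Structures on a vector space}

Throughout, $k$ is an algebraically closed field, of characteristic $p\ge0$.
Hopf algebras are finite-dimensional over $k$; for their basic theory see
\cite{Montgomery}.

\subsection{Structures}

Fix a finite list of pairs $(a_i,b_i)$ of non-negative integers, called the
{\em signature}. For a vector space $V$ of finite dimension $d\ge1$, put
\[
T=\bigoplus_i\Hom(V^{\ox a_i},V^{\ox b_i}),\qquad G=\GL(V).
\]
A {\em structure} on $V$ is an element $v=(v_i)$ of $T$. An isomorphism of
structures is a linear bijection intertwining the $v_i$, so the isomorphism
classes of structures on $V$ are the $G$-orbits in $T$.

\subsection{Operations}

An {\em operation} of type $(a,b)$ is a morphism $a\to b$ in the free PROP on
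generators $a_i\to b_i$. Thus it is an expression $w$ built by composition and
tensor product from the generators, identities, and permutations of tensor
factors. It has a value $w(v)\colon V^{\ox a}\to V^{\ox b}$ at each structure
$v$. If $a=b$ we call $w$ an {\em endo-operation}.

Structures $v$ and $v'$ are {\em isospectral} if $w(v)$ and $w(v')$ have the
same characteristic polynomial for every endo-operation $w$. In particular
they then have the same dimension. An {\em identity} of $v$ is a $k$-linear
combination of operations of one type whose value at $v$ is zero.

\subsection{Traced operations}

If $w$ is an operation of type $(a+s,b+s)$, write
$\Tr_s w(v)\colon V^{\ox a}\to V^{\ox b}$ for the partial trace of $w(v)$ over
the last $s$ factors. We call $\Tr_s w$ a {\em traced operation} of type
$(a,b)$. A composite of traced operations is again a traced operation, since
the two partial traces may be taken over disjoint sets of factors.

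\begin{lemma}\label{lem:multilinear}
For any $G$-linear map $\phi\colon T^{\ox j}\to\Hom(V^{\ox a},V^{\ox b})$, the
function $v\mapsto\phi(v^{\ox j})$ on $T$ is a linear combination of traced
operations.
\end{lemma}

\begin{proof}
The module $T^{\ox j}$ is a direct sum of modules
$\Hom(V^{\ox A},V^{\ox B})$, and each component of $v^{\ox j}$ is the value of
an operation. The $G$-linear maps from this summand to
$\Hom(V^{\ox a},V^{\ox b})$ are the maps
$t\mapsto\Tr_A(\sigma\circ(1\ox t))$, where
$\sigma\colon V^{\ox(a+B)}\to V^{\ox(b+A)}$ is $G$-linear. Such a $\sigma$ is
zero unless $a+B=b+A$. In that case it is a linear combination of permutations
of the factors, in any characteristic \cite[Theorem~4.1]{DP}.
\end{proof}

\subsection{Filtrations and degenerations}\label{sec:GIT}

A {\em filtration} of $V$ is an increasing family of subspaces $V_j$, for
$j\in\mathbb Z$, with $V_j=0$ for small $j$ and $V_j=V$ for large $j$. Tensor
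products are filtered by $(V\ox W)_n=\sum_jV_j\ox W_{n-j}$, with $k$ in degree
$0$. Passage to the associated graded space is a strong symmetric monoidal
functor $\gr$. A structure $v$ {\em preserves} the filtration if each $v_i$
does so, and then there is a structure $\gr v$ on $\gr V$.

Choose a grading of $V$ which splits the filtration, and let $\lambda(t)$ act
by $t^{-j}$ in degree $j$. Then $v$ preserves the filtration just when
$\lim_{t\to0}\lambda(t)v$ exists, and the limit is $\gr v$. In particular
$\gr v$ lies in the closure $\overline{Gv}$ of the orbit of $v$. We use two
standard facts, both valid in any characteristic.
\begin{enumerate}
\item[(G1)] Each $\overline{Gv}$ contains exactly one closed orbit. This
  closed orbit is the same for $v$ and $v'$ if and only if $f(v)=f(v')$ for
  all $f\in k[T]^G$; see \cite{Haboush,MFK}.
\item[(G2)] This closed orbit contains $\gr v$ for some filtration preserved
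  by $v$; see \cite[Theorem~1.4]{Kempf}.
\end{enumerate}

\section{Removing partial traces}

Invariant theory produces traced operations, whereas our results concern
operations. We give two ways to pass from the former to the latter.

\subsection{Partial traces in identities}

Let $\alpha_j=\sum_{\sigma\in S_j}\sgn(\sigma)\sigma$, acting on $V^{\ox j}$.
It kills every basis tensor with a repeated entry, and no other basis tensor.
Hence $\alpha_j=0$ just when $j>d$. Also, for $x\in\End V$,
\begin{equation}\label{eq:antisym}
\sum_{i=1}^d x^{(i)}\alpha_d=\alpha_d\sum_{i=1}^d x^{(i)}=\Tr(x)\,\alpha_d ,
\end{equation}
where $x^{(i)}$ denotes $x$ acting on the $i$-th factor.

\begin{lemma}\label{lem:antisym}
For any linear combination $z$ of traced operations of one type, there is a
linear combination of operations which vanishes at exactly the same points of
$T$ as $z$.
\end{lemma}

\begin{proof}
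Let $w$ have type $(a+s,b+s)$. Apply \eqref{eq:antisym} to each of the last
$s$ factors of $w(v)$. This expresses $\Tr_sw(v)\ox\alpha_d^{\ox s}$ as a sum
of $d^s$ terms. In each of them we first apply $1\ox\alpha_d^{\ox s}$, and
then apply $w(v)$ to $V^{\ox a}$ together with one factor from each of the $s$
blocks $V^{\ox d}$. So $\Tr_sw\ox\alpha_d^{\ox s}$ agrees on $T$ with a linear
combination of operations. The same is then true of $z\ox\alpha_d^{\ox s}$ for
large $s$, and $\alpha_d\ne0$.
\end{proof}

\subsection{Partial traces in characteristic polynomials}

The next proof uses the familiar formula for the trace of a cyclic shift, as
in \cite[Lemma~2.3]{KSZ} and \cite{GLL}.

\begin{lemma}\label{lem:shift}
Let $E$ and $W$ be finite-dimensional vector spaces, let $D=\dim E$ and
$m=D!$, and let $\tau$ be the cyclic shift of $W^{\ox m}$. For
$f\in\End(E\ox W)$, put
\[
u=(1\ox\tau)(f\ox1)\in\End(E\ox W^{\ox m}).
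\]
Then $\det(1-tu)\equiv\det(1-t\Tr_Wf)$ modulo $t^{D+1}$.
\end{lemma}

\begin{proof}
The coefficients on both sides are polynomials over $\mathbb Z$ in the entries
of $f$, so we may assume that $p=0$. By Newton's identities, it is then enough
to show that $\Tr(u^j)=\Tr((\Tr_Wf)^j)$ for $1\le j\le D$.

Write $f=\sum_ix_i\ox y_i$. Then $u^j$ is the sum, over all $i_1,\dots,i_j$,
of the terms $x_{i_1}\cdots x_{i_j}\ox\tau^jy$, in which $y$ applies
$y_{i_1},\dots,y_{i_j}$ to $j$ cyclically consecutive factors of $W^{\ox m}$.
Since $j$ divides $m$, the permutation $\tau^j$ has $j$ cycles, and each
contains exactly one of these factors. Thus
$\Tr(\tau^jy)=\Tr(y_{i_1})\cdots\Tr(y_{i_j})$, and the claim follows on
summing.
\end{proof}

If $f$ is the value of an endo-operation, and $E$ and $W$ are tensor powers of
$V$, then $u$ is also the value of an endo-operation. So each coefficient of
the characteristic polynomial of a traced endo-operation is, as a function on
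$T$ and up to sign, such a coefficient for an endo-operation.

\section{Examples}\label{sec:examples}

\subsection{Hopf maps}

Take the signature consisting of the single pair $(2,2)$. Every operation is
then an endo-operation. Its value at a structure $\beta$ is a product of
permutations of the factors of some $V^{\ox n}$ and copies of $\beta\ox1$;
these are the words of the Introduction.

For a Hopf algebra $H$, the Hopf map $\beta_H$ is a structure of this kind.
Write $l(h)$ for left multiplication by $h$, and
$\xi\rightharpoonup x=x_{(1)}\xi(x_{(2)})$ for $\xi\in H^*$. In terms of dual
bases $h_i$ and $h^i$, we have
\begin{equation}\label{eq:beta}
\beta_H=\sum_i(h^i\rightharpoonup-)\ox l(h_i),\qquad
(l\ox l)\Delta(h)=\beta_H\,(l(h)\ox1)\,\beta_H^{-1}.
\end{equation}
The following is well known from the theory of the pentagon equation
\cite{BS,Davydov}.

\begin{lemma}\label{lem:reconstruct}
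Hopf algebras $H$ and $H'$ are isomorphic if and only if the structures
$\beta_H$ and $\beta_{H'}$ are so.
\end{lemma}

\begin{proof}
The operators $h^i\rightharpoonup-$ are linearly independent, as one sees by
composing with the counit. So $l(H)$ is the smallest subspace $L$ of $\End H$
for which $\beta_H\in\End H\ox L$. Conjugation by an isomorphism of structures
therefore gives an algebra isomorphism $H\cong l(H)\to l(H')\cong H'$. It
preserves $\Delta$ by \eqref{eq:beta}, and hence also the counit and antipode.
The converse is clear.
\end{proof}

\subsection{Semisimple Hopf algebras}

A Hopf algebra $H$ is semisimple just when it has a left integral $\Lambda$
with $\varepsilon(\Lambda)=1$, and this $\Lambda$ is unique. In that case
$(\beta_H,l(\Lambda))$ is a structure of signature $(2,2),(1,1)$.

\subsection{Other bimonoids}\label{sec:other}

The multiplication, unit, comultiplication and counit of a finite-dimensional
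weak bialgebra form a structure. So do those of a finite-dimensional braided
bialgebra, together with its self-braiding.

For a finite-dimensional bialgebroid $A$ over $R$, take
$V=R\oplus A\oplus(A\ox_RA)$. Equip it with the three projections, the algebra
structures of $R$ and $A$, the source, target, comultiplication and counit,
and the quotient map $A\ox A\to A\ox_RA$, all extended by zero. The
isomorphisms of these structures are the isomorphisms of bialgebroids, over an
arbitrary isomorphism of base algebras.

\section{Transforms}

In this section we transform polynomial functions on $T$, which are not
multilinear, into operator-valued functions to which
Lemma~\ref{lem:multilinear} applies. All $G$-modules are rational and
finite-dimensional. The first lemma collects standard properties of Steinberg
modules.

\begin{lemma}\label{lem:Steinberg}
Let $N$ be a submodule of a $G$-module $U$. There is a non-zero direct summand
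$S$ of some $V^{\ox n}$ such that the submodule $N\ox S$ is a direct summand
of $U\ox S$. We may take $\dim S$ to be a power of $p$ if $p>0$, and to be $1$
if $p=0$.
\end{lemma}

\begin{proof}
If $p=0$, take $n=0$ and $S=k$. Otherwise let $q=p^r$ and
$\lambda=(q-1)(d-1,\dots,1,0)$, and let $S$ be the simple module of highest
weight $\lambda$. This is the $r$-th Steinberg module. It has dimension
$q^{d(d-1)/2}$, and is both the Weyl module and the induced module
$\nabla(\lambda)$ of that highest weight \cite[II.3.18]{Jantzen}.

Put $M=\Hom(U/N,N)$, and choose $r$ so large that $\lambda+\mu$ is dominant
for every weight $\mu$ of $M$. By the tensor identity and Kempf's vanishing
theorem, $M\ox S$ has a filtration with quotients $\nabla(\lambda+\mu)$. Now
$\Ext^1_G$ from a Weyl module to an induced module vanishes
\cite[II.4.13]{Jantzen}, and so
\[
\Ext^1_G((U/N)\ox S,N\ox S)\cong\Ext^1_G(S,M\ox S)=0 .
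\]
This gives the splitting.

Finally let $n$ be the sum of the entries of $\lambda$. The module $V^{\ox n}$
maps onto a tensor product of exterior powers with highest weight $\lambda$,
so it has $S$ as a composition factor. Over the $r$-th Frobenius kernel, $S$
is simple, projective and injective. Hence the $S$-isotypic part of
$V^{\ox n}$ for this kernel is a non-zero $G$-direct summand, of the form
$S\ox E^{[r]}$, where $E^{[r]}$ is the Frobenius twist of a $G$-module $E$
\cite[II.10.2, II.10.5]{Jantzen}. If $\nu$ is a dominant weight of $E$, then
$\lambda+q\nu$ is a weight of $V^{\ox n}$, so its entries are non-negative
with sum $n$. Thus $\nu_d\ge0$ and $\sum_i\nu_i=0$, which forces $\nu=0$. So
all weights of $E$ are zero, $G$ acts trivially on $E$, and $S$ is a direct
summand of $V^{\ox n}$.
\end{proof}

For a given $j$, write
\[
U=\bigoplus_{i=0}^jT^{\ox i},\qquad \hat v=(1,v,v\ox v,\dots,v^{\ox j})\in U .
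\]
The map $v\mapsto\hat v$ is $G$-equivariant. Every polynomial $f\in k[T]$ of
degree at most $j$ has the form $f(v)=\ell(\hat v)$, for some linear form
$\ell$ on $U$. When $p>0$, it need not be possible to choose $\ell$ invariant,
even if $f$ is so.

\begin{proposition}\label{prop:transform}
For each $f\in k[T]^G$, there are an idempotent $e\in\End(V^{\ox n})$, for
some $n$, and a linear combination $z$ of traced operations of type $(n,n)$,
such that
\[
z(v)=f(v)\,e\qquad\text{for all }v\in T .
\]
The rank of $e$ is a power of $p$ if $p>0$, and is $1$ if $p=0$.
\end{proposition}

\begin{proof}
Choose $j$ and $\ell$ as above, and let $N\subseteq U$ be the span of all the
$\hat v$. This is a submodule, and the restriction of $\ell$ to $N$ is
invariant. Take $S$ as in Lemma~\ref{lem:Steinberg}, a $G$-linear projection
$e$ of $V^{\ox n}$ onto $S$, and a $G$-linear retraction
$\pi\colon U\ox S\to N\ox S$. Define
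\[
\phi\colon U\to\End(V^{\ox n}),\qquad \phi(u)(x)=(\ell\ox1)\,\pi(u\ox ex).
\]
Then $\phi$ is $G$-linear. Since $\hat v\in N$, we have
$\phi(\hat v)=f(v)e$. Now apply Lemma~\ref{lem:multilinear} to each summand
$T^{\ox i}$ of $U$.
\end{proof}

\begin{proposition}\label{prop:separate}
Let $Y\subseteq T$ be closed and $G$-stable, and let $v'\in T\setminus Y$.
There is a linear combination of traced operations which vanishes on $Y$ but
not at $v'$.
\end{proposition}

\begin{proof}
Choose a polynomial which vanishes on $Y$ but not at $v'$, and let $j$ be its
degree. This time let $N\subseteq U$ be the span of the $\hat v$ with
$v\in Y$. It is a submodule which does not contain $\hat v'$. Take $S$ and $e$
as before, and a $G$-linear endomorphism $\kappa$ of $U\ox S$ with kernel
$N\ox S$. The $G$-linear map
\[
\psi\colon U\to\Hom(V^{\ox n},U\ox V^{\ox n}),\qquad
\psi(u)(x)=\kappa(u\ox ex),
\]
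has kernel $N$. Since $U$ is a direct sum of modules
$\Hom(V^{\ox A},V^{\ox B})$, the codomain of $\psi$ is a direct sum of modules
$\Hom(V^{\ox(n+A)},V^{\ox(n+B)})$. Apply Lemma~\ref{lem:multilinear} to a
component of $\psi$ which does not kill $\hat v'$.
\end{proof}

\section{Results}

\subsection{Invariants and spectra}

We begin with an arbitrary signature. Let $C\subseteq k[T]^G$ be the
subalgebra generated by the coefficients of the characteristic polynomials of
all endo-operations.

\begin{theorem}\label{thm:fft}
If $p=0$ then $C=k[T]^G$. If $p>0$, then for each $f\in k[T]^G$ there is a
power $q$ of $p$ with $f^q\in C$.
\end{theorem}

\begin{proof}
Take $e$ and $z=\sum_ic_iz_i$ as in Proposition~\ref{prop:transform}, with the
$z_i$ traced endo-operations, and let $q$ be the rank of $e$. Then
\[
\det(1-tz(v))=(1-tf(v))^q ,
\]
so $\pm f^q$ is a coefficient of the characteristic polynomial of $z$. By
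Amitsur's formula \cite{Amitsur}, these coefficients are universal polynomials
over $\mathbb Z$ in the $c_i$ and in the coefficients of the characteristic
polynomials of products of the $z_i$. Such products are traced
endo-operations, so their coefficients lie in $C$ by Lemma~\ref{lem:shift}.
\end{proof}

\begin{theorem}\label{thm:BN}
For structures $v$ and $v'$ on $V$, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $v$ and $v'$ are isospectral;
\item $\overline{Gv}$ and $\overline{Gv'}$ contain the same closed orbit;
\item there are filtrations, preserved by $v$ and by $v'$ respectively, for
  which $\gr v\cong\gr v'$ as ungraded structures.
\end{enumerate}
For a given signature and dimension, a fixed finite set of endo-operations
suffices to test (a).
\end{theorem}

\begin{proof}
If (a) holds, then all elements of $C$ agree at $v$ and $v'$. So do all
invariants, by Theorem~\ref{thm:fft} and the uniqueness of $p$-th roots. Thus
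(b) holds by (G1). Next, (b) implies (c) by (G2). The elements of $C$ are
constant on orbit closures, so $v$ is isospectral with $\gr v$, and (c)
implies (a).

The last assertion holds because the ideal of $k[T\times T]$ generated by the
differences $c(v)-c(v')$, for all coefficients $c$ of endo-operations, is
generated by finitely many of them.
\end{proof}

\subsection{Identities}

Linear relations see the orbit itself.

\begin{theorem}\label{thm:identities}
A structure $v'$ on $V$ lies in $\overline{Gv}$ if and only if every identity
of $v$ is an identity of $v'$. Two structures, on any non-zero
finite-dimensional spaces, are isomorphic if and only if they have the same
identities.
\end{theorem}

\begin{proof}
The structures satisfying a given identity form a closed $G$-stable set.
Conversely, if $v'\notin\overline{Gv}$, then Proposition~\ref{prop:separate}
and Lemma~\ref{lem:antisym} give an identity of $v$ which fails at $v'$.

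The identities $\alpha_j$ determine the dimension, so structures with the same
identities may be placed on the same space. Their orbits then have the same
closure, and since each is open and dense in it, they coincide.
\end{proof}

\subsection{Hopf maps and Hopf modules}

A {\em Hopf filtration} of a Hopf algebra $H$ is a filtration $(H_j)$, in the
sense of Section~\ref{sec:GIT}, preserved by the multiplication, unit,
comultiplication and counit. Negative degrees are allowed. Such a filtration
is preserved by $\beta_H$, and so, by finite-dimensionality, by
$\beta_H^{-1}$. Thus the bialgebra $\gr H$ has the invertible Hopf map
$\gr\beta_H$, and is a Hopf algebra.

A filtration preserved by $\beta_H$ need not be a Hopf filtration.
Nonetheless, it leads to no new degeneration.

\begin{proposition}\label{prop:filtration}
Let $V$ be the vector space $H$, equipped with a filtration preserved by
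$\beta_H$, and put
\[
H_i=\{h\in H\mid hV_j\subseteq V_{i+j}\text{ for all }j\}.
\]
Then $(H_i)$ is a Hopf filtration. The multiplication $H\ox V\to V$ and the
comultiplication $V\to V\ox H$ preserve filtrations. The structure
$\gr\beta_H$ on $\gr V$ is isomorphic to $\beta_{\gr H}$.
\end{proposition}

\begin{proof}
Filter $\End V$ by the amount by which an operator raises the filtration. Then
$(H_i)$ is the filtration induced on the subalgebra $l(H)$. Moreover
$\End(V\ox V)=\End V\ox\End V$ as filtered spaces. By choosing adapted bases,
one sees that on a tensor product of two subspaces this induces the tensor
product of the induced filtrations.

Clearly $1\in H_0$ and $H_iH_j\subseteq H_{i+j}$. The elements of $H_{-1}$ are
nilpotent, so $\varepsilon(H_{-1})=0$. Since $\beta_H$ and $\beta_H^{-1}$ have
degree at most $0$, the second equation in \eqref{eq:beta} shows that $\Delta$
preserves $(H_i)$. So this is a Hopf filtration.

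The action $H\ox V\to V$ preserves filtrations by definition. The element
$\beta_H$ of $\End V\ox l(H)$ has degree at most $0$, so it can be written as
$\sum_sa_s\ox l(b_s)$, with $b_s\in H_{i_s}$ and with $a_s$ of degree at most
$-i_s$. Then $\Delta(x)=\beta_H(x\ox1)=\sum_sa_s(x)\ox b_s$, and so the
coaction $V\to V\ox H$ also preserves filtrations.

Applying $\gr$, we find that $\gr V$ is a left module and a right comodule
over $\gr H$, satisfying the Hopf module condition. The operator $\gr\beta_H$
on $\gr V\ox\gr V$ is the coaction on the first factor followed by the action
on the second. The antipode of $\gr H$ is bijective, so the fundamental
theorem of Hopf modules \cite[1.9.4]{Montgomery} applies to its opposite. It
shows that the Hopf module $\gr V$ is a direct sum of copies of $\gr H$. By
dimension there is just one copy, and an isomorphism of Hopf modules
$\gr V\to\gr H$ carries $\gr\beta_H$ to $\beta_{\gr H}$.
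\end{proof}

\begin{theorem}\label{thm:Hopf}
Let $H$ and $H'$ be Hopf algebras.
\begin{enumerate}[(i)]
\item The Hopf maps $\beta_H$ and $\beta_{H'}$ are isospectral if and only if
  $H$ and $H'$ have Hopf filtrations for which $\gr H\cong\gr H'$ as ungraded
  Hopf algebras.
\item The Hopf maps $\beta_H$ and $\beta_{H'}$ have the same identities if and
  only if $H\cong H'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the Hopf maps are isospectral. By Theorem~\ref{thm:BN} and
Proposition~\ref{prop:filtration}, there are Hopf filtrations with
$\beta_{\gr H}\cong\beta_{\gr H'}$. Then $\gr H\cong\gr H'$ by
Lemma~\ref{lem:reconstruct}. Conversely, for any Hopf filtration, $\beta_H$ is
isospectral with $\gr\beta_H=\beta_{\gr H}$. Part (ii) follows from
Theorem~\ref{thm:identities} and Lemma~\ref{lem:reconstruct}.
\end{proof}

\subsection{The case of semisimple Hopf algebras}

Call a Hopf filtration {\em trivial} if $H_{-1}=0$ and $H_0=H$. When $p>0$, a
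semisimple Hopf algebra can have non-trivial ones. For instance,
$k[x]/(x^p-x)$, with $x$ primitive, degenerates to $k[x]/(x^p)$. Such
filtrations can, however, only run in one direction.

We use a theorem of Skryabin \cite[Theorem~6.1]{Skryabin}, in the following
form. Let $B$ be a subalgebra of a finite-dimensional Hopf algebra $H$, with
$\Delta(B)\subseteq H\ox B$. Then every left $B$-module in the monoidal
category of left $H$-comodules is free over $B$.

\begin{lemma}\label{lem:positive}
For any Hopf filtration of a semisimple Hopf algebra $H$, we have $H_{-1}=0$,
and $H_0$ is a sub-bialgebra containing the coradical.
\end{lemma}

\begin{proof}
Put $B=\{x\in H\mid\Delta(x)\in H\ox H_0\}$. This is a subalgebra. It is
contained in $H_0$ by counitality, and $\Delta(B)\subseteq H\ox B$ by
coassociativity. For a left $B$-module $M$, give $H\ox M$ the action
$b(h\ox x)=b_{(1)}h\ox b_{(2)}x$ and the coaction $\Delta\ox1$. By Skryabin's
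theorem it is free over $B$. As $H$ is semisimple, the trivial module $k$ is a
direct summand of $H$, and so $M=k\ox M$ is a direct summand of $H\ox M$. Thus
every $B$-module is projective, and $B$ is semisimple. The ideal
$B\cap H_{-1}$ of $B$ is nilpotent, and is therefore zero.

Let $m$ be the least integer with $H_m\ne0$. Then
$\Delta(H_m)\subseteq\sum_{i\ge m}H_i\ox H_{m-i}\subseteq H\ox H_0$, so
$H_m\subseteq B$. Hence $m\ge0$; that is, $H_{-1}=0$. It follows that $H_0$ is
a sub-bialgebra. As the lowest term of a coalgebra filtration indexed by the
non-negative integers, it contains the coradical \cite[5.3.4]{Montgomery}.
\end{proof}

\begin{theorem}\label{thm:semisimple}
Let $H$ be a semisimple Hopf algebra, with normalized integral $\Lambda$.
\begin{enumerate}[(i)]
\item The orbit of $(\beta_H,l(\Lambda))$ is closed. A semisimple Hopf algebra
  $H'$, with normalized integral $\Lambda'$, is isomorphic to $H$ if and only
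  if $(\beta_H,l(\Lambda))$ and $(\beta_{H'},l(\Lambda'))$ are isospectral.
\item The algebra $H$ is generated by its coradical if and only if every Hopf
  algebra whose Hopf map is isospectral with $\beta_H$ is isomorphic to $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(V_j)$ be a filtration preserved by $\beta_H$ and $l(\Lambda)$, and
let $(H_i)$ be the Hopf filtration of Proposition~\ref{prop:filtration}. Then
$\Lambda\in H_0$. By Lemma~\ref{lem:positive}, $H_{-1}=0$ and $H_0$ is a
subcoalgebra. Since $H=H^*\rightharpoonup\Lambda$ by the Larson--Sweedler
theorem \cite[2.1.3]{Montgomery}, the filtration $(H_i)$ is trivial. By
Proposition~\ref{prop:filtration}, each $V_j$ is then a Hopf submodule of $H$,
and so is $0$ or $H$. Thus the associated graded structure is the original
one, and the orbit is closed by (G2). The second assertion now follows from
Theorem~\ref{thm:BN} and Lemma~\ref{lem:reconstruct}.

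(ii) Suppose that $H$ is generated by its coradical. By
Lemma~\ref{lem:positive}, its only Hopf filtration is the trivial one. If
$\beta_{H'}$ is isospectral with $\beta_H$, then Theorem~\ref{thm:Hopf} gives
$H\cong\gr H'$, for some Hopf filtration of $H'$. The grading of $\gr H'$
determines a Hopf filtration of $H$, which must be trivial. So $\gr H'$ is
concentrated in degree $0$, and $H'\cong\gr H'\cong H$.

If $H$ is not generated by its coradical, use the standard filtration of
\cite{AC}. This is a Hopf filtration in non-negative degrees, whose term of
degree $0$ is the subalgebra generated by the coradical. The part of $\gr H$
of positive degree is a non-zero nilpotent ideal. So $\gr H$ is not isomorphic
to $H$, although the Hopf maps are isospectral.
\end{proof}

\c{S}tefan \cite{Stefan} proved that there are finitely many semisimple and
cosemisimple Hopf algebras of each dimension. Without cosemisimplicity, we
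obtain the following criterion.

\begin{corollary}\label{cor:finite}
Suppose that $p>0$ and that $k$ is not algebraic over $\mathbb F_p$. For each
$d$, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item there are finitely many isomorphism classes of semisimple Hopf algebras
  of dimension $d$;
\item for each such Hopf algebra, every non-zero eigenvalue of every
  endo-operation of $(\beta_H,l(\Lambda))$ is a root of unity.
\end{enumerate}
\end{corollary}

\begin{proof}
The Hopf algebra structures on $k^d$, together with a normalized integral,
form an affine algebraic set $X$ defined over $\mathbb F_p$. The coefficients
$c$ of the characteristic polynomials in (b) are regular functions on $X$,
also defined over $\mathbb F_p$. By Theorems~\ref{thm:BN}
and~\ref{thm:semisimple}, finitely many of them separate the isomorphism
classes. So (a) says that each $c(X)$ is finite, while (b) says that each
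$c(X)$ consists of elements algebraic over $\mathbb F_p$. Now $c(X)$ is
constructible, hence finite or cofinite in $k$, and it is stable under all
automorphisms of $k$. If it is finite, its elements are therefore algebraic.
If it is cofinite, it contains a transcendental element.
\end{proof}

\subsection{Summary}

For semisimple Hopf algebras, the results combine as follows.

\begin{theorem}\label{thm:summary}
Let $H$ and $H'$ be semisimple Hopf algebras over an algebraically closed
field of any characteristic. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $H\cong H'$;
\item the words in $\beta_H$ and in $\beta_{H'}$ satisfy the same linear
  relations;
\item each word in the Hopf map, the permutations, and multiplication by the
  normalized integral has the same characteristic polynomial for $H$ as for
  $H'$.
\end{enumerate}
If $H$ is generated by its coradical, in particular if it is cosemisimple,
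then the integral may be omitted from (c).
\end{theorem}

\section{Back to the examples}

\subsection{Groups}

For a group algebra $k\Gamma$, the Hopf map sends $x\ox y$ to $x\ox xy$. Each
word therefore permutes the basis $\Gamma^n=\Hom(F_n,\Gamma)$ of
$(k\Gamma)^{\ox n}$, by means of an automorphism of the free group $F_n$ which
does not depend on $\Gamma$. Over $\mathbb C$, the traces of the powers of an
operator determine its characteristic polynomial. So Theorem~\ref{thm:summary}
shows that a finite group $\Gamma$ is determined by the numbers of fixed
points on $\Gamma^n$ of the automorphisms of $F_n$, for all $n$.

Groups also show that, when $p>0$, neither the characteristic polynomials nor
the integral can be dispensed with in Theorem~\ref{thm:summary}.

\begin{example}\label{ex:traces}
Let $p=3$, and let $\Gamma$ be $(\mathbb Z/2)^4$ or $(\mathbb Z/4)^2$. In both
cases $k\Gamma$ is semisimple and cosemisimple. A complete contraction of its
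Hopf algebra structure maps counts, modulo $3$, the solutions in $\Gamma$ of a
system of group equations without constants. Both groups have an automorphism
of order $3$ which fixes only the neutral element. It permutes the solutions,
fixing just one. So every complete contraction is equal to $1$, for both of
these non-isomorphic Hopf algebras.
\end{example}

\begin{example}
Let $p=2$, and let $\Gamma$ be the dihedral or the quaternion group of order
$8$. Filter $k\Gamma$ by the powers of the augmentation ideal. By Quillen's
theorem \cite{Quillen}, $\gr k\Gamma$ is the restricted enveloping algebra of
a graded restricted Lie algebra $L_1\oplus L_2$, with $\dim L_1=2$ and
$\dim L_2=1$. This is determined by the squaring map $L_1\to L_2$, which is
the quadratic form $xy$ in one case and $x^2+xy+y^2$ in the other. These forms
are equivalent over $k$. Dualizing, the two algebras of functions $k^\Gamma$
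are non-isomorphic semisimple Hopf algebras with isospectral Hopf maps.
\end{example}

\subsection{Pointed Hopf algebras}

The coradical filtration of a pointed Hopf algebra is a Hopf filtration. So
all the liftings of a given coradically graded Hopf algebra have isospectral
Hopf maps. By Theorem~\ref{thm:Hopf}, any two non-isomorphic liftings are
still told apart by a linear relation among the words.

\subsection{Weak Hopf algebras and Hopf algebroids}

Theorems~\ref{thm:BN} and~\ref{thm:identities} apply to each of the structures
of Section~\ref{sec:other}. In particular, in any characteristic, a
finite-dimensional braided Hopf algebra, weak Hopf algebra, or bialgebroid is
determined up to isomorphism by the linear relations among the composites of
the maps listed there. The eigenvalues of those composites determine exactly
the closed orbit to which it degenerates.

\end{document}
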